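\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\xa}{(X,\alpha)}
\newcommand{\yb}{(Y,\beta)}
\numberwithin{equation}{section}

\title{Approximate conjugacy of circle extensions \\
of Cantor minimal systems
\thanks{2020 Mathematics Subject Classification: 37B05, 37E10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

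\begin{document}
\maketitle

\begin{abstract}
H. Matui classified the extensions of Cantor minimal systems by
isometries of the circle up to weak approximate conjugacy.
We classify the extensions by arbitrary circle homeomorphisms,
assuming neither minimality nor rigidity of the extension.
A complete invariant consists of a number
$\kappa\in\{0,1,\dots,\infty\}$, which counts attracting strips, and a
conjugacy class of compact subgroups of $\Zh\times D_\kappa$, where
$D_\kappa$ is a dihedral group. Every value of the invariant occurs.
We also determine when one such system is a limit of conjugates of another.
\end{abstract}

\section{Introduction}

Following Lin and Matui \cite{LM1}, two homeomorphisms are called weakly
approximately conjugate when each is a uniform limit of conjugates of the
other. This paper concerns that relation on the product of the Cantor set
$X$ and the circle $\T$. A homeomorphism of $X\times\T$ is a skew product
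$\alpha\times\phi$ with $\alpha\in\Homeo(X)$ and a cocycle
$\phi:X\to\Homeo(\T)$. Our only assumption will be that $\alpha$ is minimal.

For cocycles with values in $\Isom(\T)$, Matui \cite[Theorem 4.9]{M}
determined when conjugates of $\alpha\times\phi$ converge to
$\beta\times\psi$. His answer involves only periodic spectra and
orientation. He left the case of $\Homeo(\T)$-valued cocycles open, and
asked in particular about minimal homeomorphisms of $X\times\T$.
Later work has dealt with minimal skew products and with the finer relation
of approximate $K$-conjugacy: see \cite{LM2,LM3} for the circle and
\cite{S,W} for other fibres. The closest result is that of Lin, Liu and Wei
\cite{LLW}, who characterize approximate $K$-conjugacy for
$\Homeo(\T)$-valued cocycles when both skew products are minimal and rigid.
Their proof builds approximate conjugacies from base and orientation data,
by correcting the fibre maps along return towers.

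For general cocycles those data are not enough, because an attracting strip
survives perturbation. This phenomenon is known as mode-locking.
Bjerkl\"ov and J\"ager \cite{BJ} showed that, over an irrational rotation,
mode-locking is equivalent to the existence of a trapping annulus, and a
version for any minimal base is stated by Gourmelon \cite{G}.
Zhang \cite{Z}, extending work of Avila, Bochi and Damanik \cite{ABD},
showed for a wide class of strictly ergodic bases that a map which is not
mode-locked is a limit of conjugates of a product with a rotation.
These results separate the locked maps from the others, but they do not
compare locked maps with each other.

We will give the complete classification. To $\alpha\times\phi$ we attach a
number $\kappa(\phi)\in\{0,1,\dots,\infty\}$ and a compact subgroup
$\Gamma(\phi)$ of $\Zh\times D_{\kappa(\phi)}$. The number counts attracting
strips. The group records the return times of $\alpha$ together with the
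permutations of the strips which they produce. The main result, Theorem
\ref{main}, decides in these terms whether conjugates of $\alpha\times\phi$
converge to $\beta\times\psi$. It follows that the weak approximate
conjugacy classes correspond bijectively to the pairs $(\kappa,\Gamma)$,
with $\Gamma$ taken up to conjugacy (Corollary \ref{classify}).
Isometric extensions and minimal extensions all have $\kappa=0$, and for
$\kappa=0$ Matui's invariants remain complete (Corollary \ref{minimal}).
This answers his question. In view of \cite{LLW}, however, we claim no
priority for the minimal case. The new content is the classification for
all values of $\kappa$.

In Section 3, we solve the analogous problem for cocycles with values in a
finite group. In Section 4, the base is kept fixed, and we show that up to
any given error a circle cocycle is determined by a cocycle with values in
a finite dihedral group. This describes the closure of every cohomology
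class. The two results are combined in Section 5.

\section{Preliminaries}

Throughout, $\xa$ and $\yb$ are Cantor minimal systems,
$\N=\{1,2,\dots\}$, $\Z_m=\Z/m\Z$ and $\Zh=\varprojlim\Z_m$.
Homeomorphism groups carry the topology of uniform convergence.

\begin{df}
Let $h$ and $h'$ be homeomorphisms of compact metrizable spaces.
We write $h\succ h'$ if $\theta_nh\theta_n^{-1}\to h'$ for some sequence of
homeomorphisms $\theta_n$ between the two spaces. If $h\succ h'$ and
$h'\succ h$, then $h$ and $h'$ are weakly approximately conjugate.
\end{df}

The relation $\succ$ is transitive, since conjugation by a fixed
homeomorphism is continuous.

We use Kakutani-Rohlin partitions as in \cite{HPS}. Such a partition of $X$
consists of finitely many towers
$X_v,\alpha(X_v),\dots,\alpha^{h(v)-1}(X_v)$ of non-empty clopen sets,
called levels. We call $X_v$ the bottom and $h(v)$ the height of the tower
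$v$, and $\bigcup_vX_v$ the base of the partition. Every non-empty clopen
set is the base of such a partition, and one can arrange that a given
locally constant function is constant on the levels. All heights are large
when the base is a small neighborhood of a point.
The periodic spectrum $PS(\alpha)$ consists of those $m\in\N$ for which
there is a continuous $u:X\to\Z_m$ with $u\alpha=u+1$.
\bigskip

A cocycle with values in a topological group $G$ is a continuous map
$\phi:X\to G$. For $n\geq0$ and a continuous map $\omega:X\to G$, put
\[ \phi^{(n)}_x=\phi_{\alpha^{n-1}(x)}\cdots\phi_{\alpha(x)}\phi_x,
\qquad (\omega\cdot\phi)_x=\omega_{\alpha(x)}\phi_x\omega_x^{-1}. \]
The cocycles $\omega\cdot\phi$ are said to be cohomologous to $\phi$ in $G$.
When no group is mentioned, $G=\Homeo(\T)$, where $\T=\R/\Z$. In this case
$\alpha\times\phi$ is the map $(x,t)\mapsto(\alpha(x),\phi_x(t))$, and
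$\dist$ denotes the uniform distance in $(x,t)$ between two cocycles.
Since $X$ is totally disconnected, $\phi$ lifts to a continuous family of
homeomorphisms of $\R$.

The connected components of $X\times\T$ are the circles, so a homeomorphism
$X\times\T\to Y\times\T$ has the form
$(x,t)\mapsto(\sigma(x),\omega_x(t))$. Hence
$\alpha\times\phi\succ\beta\times\psi$ if and only if there are
homeomorphisms $\sigma_n:X\to Y$ and continuous maps
$\omega_n:X\to\Homeo(\T)$ with
\begin{equation}\label{conv}
\sigma_n\alpha\sigma_n^{-1}\to\beta,\qquad
\dist(\omega_n\cdot\phi,\ \psi\sigma_n)\to0.
\end{equation}
\bigskip

Let $R_s(t)=t+s$ and $\lambda(t)=-t$. For $g\in\Homeo(\T)$, let
$o(g)\in\Z_2$ be $0$ or $1$ according as $g$ preserves or reverses
orientation. As in \cite{M}, a cocycle $\phi$ is called orientation
preserving if $o(\phi)$ is cohomologous to $0$ in $\Z_2$, and
$\alpha\times o(\phi)$ is the map $(x,i)\mapsto(\alpha(x),i+o(\phi_x))$ on
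$X\times\Z_2$. We consider the discrete groups
\[ D_0=\{\id,\lambda\},\qquad
D_k=\{R_{j/k},\,R_{j/k}\lambda:j\in\Z\}\quad(k\in\N),\qquad
D_\infty=\bigcup_kD_k. \]
For $k\in\N$ and $j\in\Z$, put
$I^k_j=[\frac jk-\frac1{4k},\frac jk+\frac1{4k}]$.
Let $U_k$ be the set of circle homeomorphisms having an increasing lift
which maps every $I^k_j$ into its own interior. Let $U_0$ be the kernel of
$o$. For each $k\geq0$, the set $U_k$ is open and normalized by $D_k$.
It contains the map $f_k$ given by
\[ f_0=\id,\qquad f_k(t)=t-\frac{\sin2\pi kt}{4\pi k}\quad(k\in\N), \]
and $f_k$ commutes with $D_k$.

\begin{df}
Let $k\geq0$. A cocycle $c:X\to D_k$ is a $k$-skeleton of $\phi$ if there is
$\omega$ such that $(\omega\cdot\phi)_x\in c_xU_k$ for all $x\in X$.
Let $\Sigma_k(\phi)$ be the set of $k$-skeletons, and put
\[ \kappa(\phi)=\sup\{k:\Sigma_k(\phi)\neq\emptyset\}. \]
\end{df}

The set $\Sigma_k(\phi)$ depends only on the cohomology class of $\phi$,
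and it is a union of cohomology classes in $D_k$.
The set $\Sigma_0(\phi)$ is the class of $\lambda^{o(\phi)}$.

\begin{lem}\label{open}
If \eqref{conv} holds and $d\in\Sigma_k(\psi)$, then
$d\sigma_n\in\Sigma_k(\phi)$ for all large $n$.
\end{lem}
\begin{proof}
Composing the conjugating maps with a fixed map $\id\times\omega$, we may
assume that $\psi_y\in d_yU_k$ for all $y$. The maps $d_y^{-1}\psi_y$ form a
compact subset of the open set $U_k$. So, for large $n$, we have
$(\omega_n\cdot\phi)_x\in d_{\sigma_n(x)}U_k$ for all $x$.
\end{proof}

\section{Approximate conjugacy for finite group extensions}

We begin with the classical essential range of a cocycle $e:X\to K$, where
$K$ is a finite group. Fix $x_0\in X$. The map
$(x,g)\mapsto(\alpha(x),e_xg)$ commutes with right translations, and the
right translates of one minimal set cover $X\times K$. Thus $X\times K$
splits into finitely many clopen minimal sets. Let $M$ be the one containing
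$(x_0,1)$, and put $H(e)=\{g\in K:Mg=M\}$. The fibre of $M$ over $x$ is a
coset $u_xH(e)$, where $u:X\to K$ can be chosen locally constant with
$u_{x_0}=1$. This gives the following.
\begin{itemize}
\item[(H1)] There is a neighborhood $B$ of $x_0$ such that
$e^{(n)}_x\in H(e)$ whenever $x$ and $\alpha^n(x)$ are in $B$.
\item[(H2)] For every neighborhood $B$ of $x_0$ and $g\in H(e)$, there is
$n\in\N$ with $\alpha^n(x_0)\in B$ and $e^{(n)}_{x_0}=g$.
\item[(H3)] The cocycle $u^{-1}\cdot e$ takes its values in $H(e)$.
\end{itemize}
By (H1) and (H2), $H(\chi e)=\chi(H(e))$ for every homomorphism $\chi$ of
finite groups, and $H(\gamma\cdot e)=\gamma_{x_0}H(e)\gamma_{x_0}^{-1}$.
Moving the base point to $x$ conjugates $H(e)$ by $u_x$.

\begin{df}
Let $D$ be a finite group and let $c:X\to D$ be a cocycle. For $m\in\N$, let
$\Lambda_m(c)$ be the group $H(e)$ for $e=(1,c):X\to\Z_m\times D$. We put
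\[ \Lambda(c)=\varprojlim\Lambda_m(c)\subset\Zh\times D. \]
\end{df}

The connecting maps are onto, so $\Lambda_m(c)$ is the image of the compact
group $\Lambda(c)$ in $\Z_m\times D$. In particular the image of
$\Lambda(c)$ in $D$ is $H(c)$. Enlarging $D$ does not change $\Lambda(c)$.

For a discrete group $D$ and compact subgroups $\Lambda,\Lambda'$ of
$\Zh\times D$, we write $\Lambda\leq_D\Lambda'$ if
$g\Lambda g^{-1}\subset\Lambda'$ for some $g\in D$. If
$\Lambda\leq_D\Lambda'$ and $\Lambda'\leq_D\Lambda$, then the two groups are
conjugate, because their images in each $\Z_m\times D$ have the same finite
order. When $D$ is finite, $\Lambda\leq_D\Lambda'$ holds as soon as the
corresponding relation holds in every $\Z_m\times D$, since a single $g$
then works for infinitely many $m$ of the form $n!$. Consequently the
conjugacy class of $\Lambda(c)$ is independent of $x_0$ and depends only on
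the cohomology class of $c$ in $D$.

For the trivial group the next theorem is \cite[Theorem 3.1]{M}, and the
method of cutting towers is taken from there.

\begin{thm}\label{finite}
Let $D$ be a finite group, and let $c:X\to D$ and $d:Y\to D$ be cocycles.
The following are equivalent.
\begin{enumerate}
\item There are homeomorphisms $\sigma_n:X\to Y$ such that
$\sigma_n\alpha\sigma_n^{-1}\to\beta$ and every $d\sigma_n$ is cohomologous
to $c$ in $D$.
\item $\Lambda(c)\leq_D\Lambda(d)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2).
Fix $m$, and take $u$ as in (H3) for $e=(1,d):Y\to\Z_m\times D$. For large
$n$ we have $u\sigma_n\alpha=u\beta\sigma_n$, and so
$(u\sigma_n)^{-1}\cdot(e\sigma_n)$ takes its values in $\Lambda_m(d)$.
This cocycle is cohomologous to $(1,c)$. By (H2), a conjugate of
$\Lambda_m(c)$ lies in $\Lambda_m(d)$. As $m$ was arbitrary, (2) follows.

(2)$\Rightarrow$(1).
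Conjugating $c$ by a constant, we may assume
$\Lambda(c)\subset\Lambda(d)$, with base points $x_0$ and $y_0$.
Let $B'$ be a clopen neighborhood of $y_0$. Take a Kakutani-Rohlin partition
of $Y$ with base $B'$ and bottoms $Y_w$, such that $d$ is constant on the
levels. Put $s_w=(h(w),d_y^{(h(w))})\in\Z\times D$, where $y\in Y_w$.

Fix a tower $w_0$ and let $m=h(w_0)\,\#D$, so that $(m,1)$ is a power of
$s_{w_0}$. By (H2), every element of $\Lambda_m(d)$ is the image of a
product of $s_w$'s. We can make every $s_w$ occur in this product, because
the $m$-th power of the product of all the $s_w$'s has trivial image in
$\Z_m\times D$. Multiplying by powers of $(m,1)$, we find $N$ with the
following property: each $(n,g)$ with $n\geq N$ whose image is in
$\Lambda_m(d)$ is a product of $s_w$'s in which all of them occur.

Take a Kakutani-Rohlin partition of $X$ with heights at least $N$, such that
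$c$ is constant on the levels and the base lies in the neighborhood given by
(H1) for $(1,c):X\to\Z_m\times D$. For each tower $v$ and $x\in X_v$, the
image of $(h(v),c_x^{(h(v))})$ is in $\Lambda_m(c)\subset\Lambda_m(d)$.
Hence we can write
\[ (h(v),c_x^{(h(v))})=s_{w_p}\cdots s_{w_2}s_{w_1}, \]
where every $w$ occurs. Cut the tower $v$, starting from the bottom, into
blocks of heights $h(w_1),\dots,h(w_p)$, labeled $w_1,\dots,w_p$.
The lowest levels of all blocks labeled $w$ form a non-empty clopen set
$X'_w$. Choose homeomorphisms $X'_w\to Y_w$, and extend them to a
homeomorphism $\sigma:X\to Y$ by $\sigma\alpha^i(x)=\beta^i\sigma(x)$ for
$x\in X'_w$ and $0\leq i<h(w)$.

The maps $\sigma\alpha\sigma^{-1}$ and $\beta$ agree outside
$\beta^{-1}(B')$, so their distance is at most the diameter of $B'$.
The cocycles $c$ and $d\sigma$ have the same product along each tower $v$.
Therefore
\[ \gamma_{\alpha^i(x)}=(d\sigma)_x^{(i)}(c_x^{(i)})^{-1}
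\qquad(x\in X_v,\ 0\leq i<h(v)) \]
satisfies $\gamma\cdot c=d\sigma$. Letting $B'$ shrink to $y_0$, we get (1).
\end{proof}

\begin{lem}\label{range}
Let $D$ be a finite group. Every closed subgroup $\Lambda$ of $\Zh\times D$
equals $\Lambda(c)$ for some Cantor minimal system and some $D$-valued
cocycle $c$.
\end{lem}
\begin{proof}
Put $S_0=\N\times D$. For $n\in\N$, let $S_n$ be the set of elements of
$S_0$ whose image in $\Z_{n!}\times D$ lies in the image of $\Lambda$.
These sets decrease, and each is the intersection of $S_0$ with a subgroup
of $\Z\times D$. Let $V_0=D$, and give $g\in V_0$ the weight $(1,g)$.
The weight of a word is the product of the weights of its letters, taken in
reverse order. We construct finite sets $V_n$ of words over $V_{n-1}$ whose
weights lie in $S_n$ and generate a cofinite subsemigroup of $S_n$.

Given $V_{n-1}$, fix a letter $v\in V_{n-1}$ and a word $z$ containing all
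letters. The weights of the words $vzwv$, with $w$ arbitrary, form a
cofinite subset of $S_{n-1}$. So there is a multiple $N$ of $n!$ such that
every $(h,g)\in S_n$ with $h\geq N$ is such a weight. Let $V_n$ contain one
such word for each $(h,g)\in S_n$ with $N\leq h\leq2N$. Since $(N,1)$ and
$(2N,1)$ are in $S_n$, the set $V_n$ is as required and has at least two
elements.

The words define a simple ordered Bratteli diagram, in which each vertex of
$V_0$ is joined to the root by one edge. It has a unique minimal path $x_0$
and a unique maximal path. By \cite{HPS}, its Vershik map is a Cantor
minimal system with Kakutani-Rohlin partitions indexed by the sets $V_n$.
Each tower runs through the towers of the previous partition as its word
prescribes, and the bases shrink to $x_0$. Let $c_x$ be the vertex of $V_0$
on the path $x$. The product of $(1,c)$ along a tower is its weight.
Fix $m$ and take $n$ large. By (H1) and (H2), $\Lambda_m(c)$ is generated by
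the images of the weights of $V_n$. So it is the image of $S_n$, which is
the image of $\Lambda$.
\end{proof}

\section{Approximate conjugacy over a fixed base}

In this section all cocycles are defined over $\yb$. We fix a cocycle $\psi$
and a continuous lift $y\mapsto\Psi_y$. For $E\subset\R$ and $\eta>0$, write
$E^{[\eta]}=E+[-\eta,\eta]$.

An $\eta$-chain of length $n$ over $y$ is a sequence of real numbers
$t_0,\dots,t_n$ with $|t_{i+1}-\Psi_{\beta^i(y)}(t_i)|\leq\eta$ for all $i$.
Let $J^n_{y,\eta}(E)$ be the set of last terms of such chains with
$t_0\in E$. The two extreme chains are given by $P^0_y=Q^0_y=\id$ and
\[ P^{i+1}_y=\Psi_{\beta^i(y)}P^i_y\mp\eta,\qquad
Q^{i+1}_y=\Psi_{\beta^i(y)}Q^i_y\pm\eta, \]
where the upper signs are used if $\Psi_y^{(i+1)}$ is increasing and the
lower signs otherwise. The maps $P^n_y$ and $Q^n_y$ are lifts of circle
homeomorphisms, are monotone in the same direction as $\Psi_y^{(n)}$, and
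depend continuously on $y$. By induction, $J^n_{y,\eta}(t)$ is the closed
interval with endpoints $P^n_y(t)$ and $Q^n_y(t)$.

The first lemma turns chains into a conjugacy. Corrections along towers of
this kind are used in \cite[Lemma 4.8]{M}, \cite{Z} and \cite{LLW}.
The formula below is a symmetric form of the Riesz decomposition in a
lattice ordered group, and it handles both orientations at once.

\begin{lem}\label{median}
Let $\phi$ be a cocycle with $o(\phi)=o(\psi)$. Suppose that, for every
sufficiently large $n$, there is a continuous lift $y\mapsto F_y$ of
$\phi^{(n)}_y$ such that $F_y(t)\in J^n_{y,\eta}(t)$ for all $y$ and $t$.
Then $\dist(\omega\cdot\phi,\psi)\leq\eta$ for some $\omega$.
\end{lem}
\begin{proof}
Take a Kakutani-Rohlin partition with sufficiently large heights. For $y$ in
the bottom of a tower of height $n$ and $0\leq i\leq n$, put
\[ G^i_y=\med\left(P^i_y(P^n_y)^{-1}F_y,\ \Psi^{(i)}_y,\
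Q^i_y(Q^n_y)^{-1}F_y\right), \]
where $\med$ is the pointwise median. The three entries are lifts of circle
homeomorphisms with the same orientation. Hence $G^i_y$ is a lift of a
circle homeomorphism $g^i_y$, which depends continuously on $y$.
Clearly $G^n_y=F_y$. Since $F_y(t)$ lies between $P^n_y(t)$ and $Q^n_y(t)$,
we have
\[ (Q^n_y)^{-1}F_y(t)\leq t\leq(P^n_y)^{-1}F_y(t), \]
and so $G^0_y=\id$. For fixed $t$, each of the three entries is an
$\eta$-chain in $i$. The median commutes with monotone maps and is
$1$-Lipschitz for the maximum norm, so $(G^i_y(t))_i$ is an $\eta$-chain too.
Thus $g_y^{i+1}(g_y^i)^{-1}$ is within $\eta$ of $\psi_{\beta^i(y)}$.

Define $\omega_{\beta^i(y)}=g^i_y(\phi_y^{(i)})^{-1}$ for $0\leq i<n$.
This formula also holds for $i=n$, both sides being the identity. Therefore
$(\omega\cdot\phi)_{\beta^i(y)}=g_y^{i+1}(g_y^i)^{-1}$ for $0\leq i<n$.
\end{proof}

We next study the obstructions to joining points by chains. For $k\in\N$,
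a $k$-comb is a set $A=\bigcup_{j\in\Z}[a_j,b_j]$ with
\[ a_j\leq b_j<a_{j+1},\qquad a_{j+k}=a_j+1,\qquad b_{j+k}=b_j+1. \]
The intervals $[a_j,b_j]$ are its teeth and the intervals $(b_j,a_{j+1})$
are its gaps. For two $k$-combs, $A\sqsubset A'$ means that $A\subset A'$
and that the inclusion induces a bijection on teeth. By periodicity, it is
enough to check either injectivity or surjectivity.

\begin{df}
\begin{enumerate}
\item A $(k,\eta)$-tube over $y$ is a sequence of $k$-combs $A_i$ such that
\[ \Psi_{\beta^i(y)}(A_i)\sqsubset A_{i+1}\quad\mbox{and}\quad
\Psi_{\beta^i(y)}(A_i)^{[\eta]}\subset A_{i+1}. \]
It has length $n$ if it is indexed by $0\leq i\leq n$, and it is complete if
it is indexed by $\Z$.
\item A $(k,\eta)$-trap is a family of $k$-combs
$A_y=\bigcup_j[a_j(y),b_j(y)]$, with $a_j$ and $b_j$ continuous on $Y$, such
that $(A_{\beta^i(y)})_{i\in\Z}$ is a $(k,\eta)$-tube over $y$ for every $y$.
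\end{enumerate}
\end{df}

Given a trap, $\Psi_y^{(n)}$ sends the $j$-th tooth of $A_y$ into a tooth of
$A_{\beta^n(y)}$, whose index we denote by $\pi^n_y(j)$. We have
$\pi^1_y(j)=\tau(y)j+p(y)$, where $\tau=(-1)^{o(\psi)}$ and $p:Y\to\Z$ is
continuous. The maps
\begin{equation}\label{lift}
\tilde d_y(t)=\tau(y)t+p(y)/k
\end{equation}
induce a cocycle $d:Y\to D_k$, which we call the cocycle of the trap.

\begin{lem}\label{dictionary}
For $k\in\N$, a $D_k$-valued cocycle belongs to $\Sigma_k(\psi)$ if and only
if it is cohomologous in $D_k$ to the cocycle of a $(k,\eta)$-trap for some
$\eta>0$.
\end{lem}
\begin{proof}
Given a trap with cocycle $d$, let $\omega_y$ be induced by the increasing
map which is affine on teeth and gaps and sends the $j$-th tooth of $A_y$
onto $I^k_j$. Then $(\omega\cdot\psi)_y\in d_yU_k$.
Conversely, suppose $(\omega\cdot\psi)_y\in d_yU_k$ for all $y$. Replacing
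$\omega$ by $\lambda^{o(\omega)}\omega$ and $d$ by
$\lambda^{o(\omega)}\cdot d$, we may assume that $\omega$ has an increasing
continuous lift $\Omega$. By compactness, the intervals
$\Omega_y^{-1}(I^k_j)$ are the teeth of a $(k,\eta)$-trap for some $\eta>0$.
Its cocycle is $d$.
\end{proof}

Let $\nu(\eta)$ be the largest $k$ for which there are arbitrarily long
$(k,\eta)$-tubes, over points which may vary. Put $\nu(\eta)=0$ if there is
no such $k$. The function $\nu$ is non-increasing, and
$\nu(\eta)\leq1/(2\eta)$. For $k=\nu(\eta)$, choose $N=N(\eta)\in\N$ so that
there is no $(k+1,\eta)$-tube of length $N$. Then the following holds.
\begin{itemize}
\item[$(*)$] For any $y\in Y$ and $t_0,\dots,t_k\in\R$, the intervals
$J^N_{y,\eta}(t_j+q)$, where $0\leq j\leq k$ and $q\in\Z$, are not pairwise
disjoint.
\end{itemize}
Indeed, disjointness at time $N$ implies disjointness at all earlier times,
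so the sets $\bigcup_{j,q}J^i_{y,\eta}(t_j+q)$ would form such a tube.
The use of a largest family of points which cannot be merged is modeled on
the $F$-cliques of the road coloring problem \cite{T}.

\begin{lem}\label{match}
Suppose $k=\nu(\eta)\geq1$. If $(A_i)$ and $(A'_i)$ are complete
$(k,\eta)$-tubes over $y$, then so is $(A_i\cap A'_i)$. Moreover,
$A_i\cap A'_i\sqsubset A_i$ and $A_i\cap A'_i\sqsubset A'_i$.
\end{lem}
\begin{proof}
Suppose that a tooth of $A'_i$ misses $A_i$. Choose a point in the
corresponding tooth of $A'_{i-N}$, and a point in each of $k$ consecutive
teeth of $A_{i-N}$. These points contradict $(*)$. So every tooth of $A'_i$
meets $A_i$, and vice versa. In particular $A_i\cap A'_i$ is an $l$-comb for
some $l\geq k$.

Two distinct teeth of $A_i\cap A'_i$ lie in distinct teeth of $A_i$ or in
distinct teeth of $A'_i$. Hence $\eta$-chains starting from them never meet,
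and at the next step they are in distinct teeth of $A_{i+1}\cap A'_{i+1}$.
By $(*)$ we get $l\leq k$, and all the assertions follow.
\end{proof}

The next lemma passes from orbit segments to a continuous object on all of
$Y$.

\begin{lem}\label{trap}
If $k=\nu(\eta')\geq1$ and $0<\eta<\eta'$, then there is a $(k,\eta)$-trap.
Consequently $\kappa(\psi)=\sup_{\eta>0}\nu(\eta)$.
\end{lem}
\begin{proof}
Consider a term $A_i$ of a $(k,\eta')$-tube which is neither first nor last.
Its teeth, and the images of its gaps under $\Psi_{\beta^i(y)}$, have length
at least $2\eta'$. By uniform equicontinuity of $\Psi$, its teeth and gaps
are bounded below by a positive constant depending only on $\Psi$ and
$\eta'$. The $k$-combs obeying this bound form a compact space in the
Hausdorff metric. The conditions defining a tube are closed there, because
$A\sqsubset A'$ says that $A\subset A'$ and every tooth of $A'$ meets $A$.
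Hence the set of pairs $(y,(A_i)_{i\in\Z})$, with $(A_i)$ a complete
$(k,\eta')$-tube over $y$, is compact. A diagonal argument applied to the
middle parts of long tubes shows that it is not empty. Its image in $Y$ is
closed and invariant, and therefore equals $Y$.

Let $\mu(y)$ be the minimum of the Lebesgue measure of $A_0\cap[0,1]$ among
the complete $(k,\eta')$-tubes over $y$. Let $C_y$ be the term $A_0$ of a
minimizing tube. For any complete $(k,\eta')$-tube $(A'_i)$ over $y$, Lemma
\ref{match} and minimality of the measure give $C_y\cap A'_0=C_y$, and so
\begin{equation}\label{least}
C_y\sqsubset A'_0.
\end{equation}
Applying this to a tube with $A'_1=C_{\beta(y)}$, for every $y$, we see that
$(C_{\beta^i(y)})_i$ is itself a $(k,\eta')$-tube over $y$.
The function $\mu$ is lower semicontinuous by compactness, so it has a point
of continuity $y_0$. If $y_n\to y_0$ and $C_{y_n}\to A$, then
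$C_{y_0}\sqsubset A$ by compactness and \eqref{least}. The two combs have
the same measure, so they are equal. Thus $y\mapsto C_y$ is continuous at
$y_0$.

Put $\delta=(\eta'-\eta)/2$ and let $T_j$ be the teeth of $C_{y_0}$.
Choose a clopen neighborhood $B$ of $y_0$ with the following property.
For $y\in B$, the teeth $T_j(y)$ of $C_y$ can be numbered so that $T_j(y)$
is within Hausdorff distance $\delta$ of $T_j$, and $\Psi_y(T_j(y))$ is
within $\delta$ of $\Psi_y(T_j)$. By induction,
\[ J^i_{y,\eta}(T_j)^{[\delta]}\subset J^i_{y,\eta'}(T_j(y))
\qquad(y\in B,\ i\geq1). \]
For distinct $j$, the sets on the right lie in distinct teeth of
$C_{\beta^i(y)}$. Therefore $J^i_{y,\eta}(C_{y_0})$ is a $k$-comb, and
\[ J^i_{y,\eta}(C_{y_0})\sqsubset C_{y_0}\quad\mbox{whenever }
\beta^i(y)\in B. \]
Take a Kakutani-Rohlin partition with base $B$. For $y$ in the bottom of a
tower of height $n$ and $0\leq i<n$, put
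$A_{\beta^i(y)}=J^i_{y,\eta}(C_{y_0})$. The endpoints of these combs vary
continuously on each level, and we obtain a $(k,\eta)$-trap.

The last assertion follows from Lemma \ref{dictionary}, since the existence
of a $(k,\eta)$-trap implies $\nu(\eta)\geq k$.
\end{proof}

We now show that a trap with $\nu(\eta)$ teeth per period carries all the
information visible at scale $\eta$.

\begin{lem}\label{key}
Let $k=\nu(\eta)$. If $k=0$, put $d=\lambda^{o(\psi)}$. If $k\geq1$, suppose
that $d$ is the cocycle of a $(k,\eta)$-trap. Then, for every cocycle $\phi$
with $d\in\Sigma_k(\phi)$, there is $\omega$ such that
$\dist(\omega\cdot\phi,\psi)\leq2\eta$.
\end{lem}
\begin{proof}
We may assume $\phi_y\in d_yU_k$ for all $y$. In particular
$o(\phi)=o(\psi)$. Let $N=N(\eta)$.

Suppose first that $k=0$. By $(*)$, every $J^N_{y,\eta}(t)$ has length at
least $1$. If an interval $E$ has length at least $q\in\N$, then by
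periodicity $J^1_{y,\eta}(E)$ has length at least $q$, and $J^N_{y,\eta}(E)$
has length at least $q+1$. So $J^n_{y,\eta}(0)$ has length at least $4$ for
$n\geq4N$. Working on a clopen partition of $Y$, choose a continuous lift
$F_y$ of $\phi_y^{(n)}$ such that $F_y(0)$ is at distance less than $1$ from
the midpoint of this interval. The periodic functions $F_y-P^n_y$ and
$F_y-Q^n_y$ differ from their values at $0$ by at most $1$, and so they do
not change sign. Hence $F_y(t)\in J^n_{y,\eta}(t)$ for all $t$, and Lemma
\ref{median} applies.

Suppose now that $k\geq1$, and let $A_y=\bigcup_j[a_j(y),b_j(y)]$ be the
trap. We will choose a point $s_j(y)$ in each tooth and a point $r_j(y)$ in
each gap. In the next two paragraphs we fix $y$, write $P=P^N_y$,
$Q=Q^N_y$, $J=J^N_{y,\eta}$ and $\pi=\pi^N_y$, and omit $y$ from $a_j$ and
$b_j$. We also assume that $P$ and $Q$ are increasing. In the other case,
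one reverses the order of the target copy of $\R$.

The intervals $J(a_j)$ and $J(b_j)$ intersect, for otherwise the points
$b_j$ and $a_j,a_{j+1},\dots,a_{j+k-1}$ would contradict $(*)$. Hence
\[ P(t)\leq P(b_j)\leq Q(a_j)\leq Q(t)\qquad(a_j\leq t\leq b_j). \]
Put $s_{\pi(j)}(\beta^N(y))=Q(a_j)$. This point lies in the $\pi(j)$-th
tooth of $A_{\beta^N(y)}$, and it belongs to $J(t)$ for every
$t\in[a_j,b_j]$.

Let $(b',a')$ be the gap of $A_{\beta^N(y)}$ between the teeth $\pi(j)$ and
$\pi(j+1)$, and put $r_j(y)=P^{-1}(b')$. If $Q(r_j(y))<a'$, then
$J(t)\subset(b',a')$ for $t$ slightly larger than $r_j(y)$, and the points
$t,a_1,\dots,a_k$ contradict $(*)$. So $J(r_j(y))$ contains $[b',a']$ and
meets both teeth. From $P(b_j)\leq b'<P(a_{j+1})$ we get
$b_j\leq r_j(y)<a_{j+1}$. Also $r_j(y)\neq b_j$, since $J(b_j)$ lies in a
single tooth.

The functions $s_j$ and $r_j$ are continuous on $Y$, and they satisfy
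\[ s_j<r_j<s_{j+1},\qquad s_{j+k}=s_j+1,\qquad r_{j+k}=r_j+1. \]
Let $n\geq2N$ and write $s'_j=s_{\pi^n_y(j)}(\beta^n(y))$. An $\eta$-chain
from $r_j(y)$ can enter either of the two adjacent teeth in $N$ steps,
follow a true orbit for $n-2N$ steps, and reach the chosen point of its
tooth in $N$ further steps. Using this and the monotonicity of $P^n_y$ and
$Q^n_y$, we obtain the following.
\begin{itemize}
\item[(i)] $J^n_{y,\eta}(r_j(y))$ contains the closed interval between
$s'_j$ and $s'_{j+1}$.
\item[(ii)] $s'_j\in J^n_{y,\eta}(t)$ for all $t\in[r_{j-1}(y),r_j(y)]$.
\end{itemize}

Choose $\delta\in(0,\eta)$ so that $s_j+2\delta<r_j<s_{j+1}-2\delta$
everywhere, and so that $|t-t'|\leq\delta$ implies
$|\Psi_y(t)-\Psi_y(t')|\leq\eta$ for all $y$. If the first and last terms of
an $\eta$-chain of length at least $2$ are moved by at most $\delta$, the
result is a $2\eta$-chain.

Since $\phi_y\in d_yU_k$, there is a continuous lift $\Phi$ of $\phi$ such
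that $\Phi_y$ maps $I^k_j$ into the interior of $I^k_{\pi^1_y(j)}$.
By compactness there is $0<\rho<1/(4k)$ such that
$\Phi_y(I^k_j)\subset I'_{\pi^1_y(j)}$ for all $y$ and $j$, where
$I'_j=[j/k-\rho,j/k+\rho]$. Let $\Omega_y$ be the increasing map, affine
between consecutive endpoints of these intervals, with
\[ \Omega_y(I^k_j)=[r_{j-1}(y)+\delta,\,r_j(y)-\delta],\qquad
\Omega_y(I'_j)=[s_j(y)-\delta,\,s_j(y)+\delta]. \]
It induces a circle homeomorphism depending continuously on $y$.
Replace $\Phi$ by $\Omega\cdot\Phi$, and $\phi$ accordingly. Then
$\Phi^{(n)}_y$ maps $[r_{j-1}(y)+\delta,r_j(y)-\delta]$ to within $\delta$
of $s'_j$. Being monotone, it maps $[r_j(y)-\delta,r_j(y)+\delta]$ to within
$\delta$ of the interval between $s'_j$ and $s'_{j+1}$. By (ii) and (i)
respectively, $\Phi_y^{(n)}(t)\in J^n_{y,2\eta}(t)$ for all $t\in\R$.
Lemma \ref{median}, with $2\eta$ in place of $\eta$, finishes the proof.
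\end{proof}

For $d:Y\to D_k$, let $df_k$ denote the cocycle $y\mapsto d_yf_k$.

\begin{lem}\label{model}
\begin{enumerate}
\item For every cocycle $\psi$ and $\varepsilon>0$, there are $k\geq0$ and
$d\in\Sigma_k(\psi)$ such that every $\phi$ with $d\in\Sigma_k(\phi)$ is
cohomologous to a cocycle within $\varepsilon$ of $\psi$.
\item Let $k\geq0$ and let $d:Y\to D_k$ be a cocycle. Then
$d\in\Sigma_k(df_k)$ and $\kappa(df_k)=k$. If $d\in\Sigma_k(\phi)$, then
$df_k$ is a limit of cocycles cohomologous to $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). The function $\nu$ takes finitely many values on
$[\varepsilon/4,\varepsilon/2]$. So this interval contains $\eta<\eta'$ with
$\nu(\eta)=\nu(\eta')$. Apply Lemma \ref{key}, using Lemma \ref{trap} to
obtain the trap when $\nu(\eta)\geq1$.

(2). Take $\psi=df_k$. Clearly $d\in\Sigma_k(\psi)$. If $k=0$, then
$J^n_{y,\eta}(t)$ has length $2n\eta$, and $\nu$ vanishes. Let $k\geq1$.
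For all small $\eta$, the constant family $\bigcup_jI^k_j$ is a
$(k,\eta)$-trap with cocycle $d$. We have $\psi_y^{(n)}=d_y^{(n)}f_k^n$, and
all but finitely many $f_k$-orbits converge to points $j/k$. Hence, for any
$(l,\eta)$-trap, each tooth of $A_y$ contains a point whose orbit approaches
$k^{-1}\Z$. For large $n$, every tooth of $A_{\beta^n(y)}$ then contains a
point of $k^{-1}\Z$, and so $l\leq k$. In both cases $\kappa(\psi)=k$, and
$\nu(\eta)=k$ for all small $\eta$ by Lemma \ref{trap}. The last assertion
follows from Lemma \ref{key}.
\end{proof}

\begin{thm}\label{fixed}
For cocycles $\phi,\psi:Y\to\Homeo(\T)$, the following are equivalent.
\begin{enumerate}
\item $\psi$ is a uniform limit of cocycles cohomologous to $\phi$.
\item $\Sigma_k(\psi)\subset\Sigma_k(\phi)$ for all $k\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Lemma \ref{open} with $\sigma_n=\id$, and
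(2)$\Rightarrow$(1) follows from Lemma \ref{model} (1).
\end{proof}

\section{Approximate conjugacy on $X\times\T$}

To extract an invariant from the skeletons, we have to compare the different
skeletons of one cocycle $\phi:X\to\Homeo(\T)$.

\begin{lem}\label{unique}
\begin{enumerate}
\item If $k=\kappa(\phi)$ is finite, then $\Sigma_k(\phi)$ is a single
cohomology class in $D_k$.
\item If $k,l\in\N$, $c\in\Sigma_k(\phi)$ and $c'\in\Sigma_l(\phi)$, then
$c$ and $c'$ are cohomologous in $D_{2kl}$.
\end{enumerate}
\end{lem}
\begin{proof}
The case $k=0$ of (1) was noted in Section 2. In the remaining cases, by
Lemma \ref{dictionary}, it suffices to compare the cocycles $c$ and $c'$ of
two traps $A$ and $A'$ for the same lift $\Phi$ and the same $\eta$.

(1). By Lemma \ref{trap}, $\nu(\eta)=k$. By Lemma \ref{match}, there is
$q(x)\in\Z$ such that the $j$-th tooth of $A_x$ meets the $(j+q(x))$-th
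tooth of $A'_x$ and no other. The intersections have length at least
$2\eta$, so $q$ is locally constant. Since $\Phi_x$ sends intersecting teeth
into intersecting teeth, $R_{q(\alpha(x))/k}\,c_x=c'_xR_{q(x)/k}$.

(2). We use the argument of Gottschalk and Hedlund \cite{GH}. As in
\eqref{lift}, write $\tilde c_x(t)=\tau(x)t+p(x)/k$ and
$\tilde c'_x(t)=\tau(x)t+p'(x)/l$. The $j$-th tooth of $A_x$ stays within a
bounded distance of $j/k$, and
$|\Phi^{(n)}_x(t)-\Phi^{(n)}_x(t')|\leq|t-t'|+1$. Hence
$\tilde c^{(n)}_x(0)-\Phi^{(n)}_x(0)$ is bounded in $x$ and $n$. The same
holds for $\tilde c'$. So the forward orbit of $(x,0)$ under the
homeomorphism
\[ (x,t)\mapsto\left(\alpha(x),\ \tau(x)t+p'(x)/l-p(x)/k\right) \]
of $X\times(kl)^{-1}\Z$ is bounded. Its limit set $M$ is non-empty, compact
and invariant. The cardinality of the fibre $M_x$ is upper semicontinuous
and $\alpha$-invariant, hence constant. Thus $M_x$ is locally constant.
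The continuous function $q(x)=(\min M_x+\max M_x)/2$ takes values in
$(2kl)^{-1}\Z$, and its graph is invariant. This says that
$R_{q(\alpha(x))}c_x=c'_xR_{q(x)}$.
\end{proof}

\begin{lem}\label{merge}
Let $1\leq k<l$, $c\in\Sigma_l(\phi)$ and $g\in D_\infty$. If
$gc_xg^{-1}\in D_k$ for all $x\in X$, then $gcg^{-1}\in\Sigma_k(\phi)$.
\end{lem}
\begin{proof}
By Lemma \ref{model} (2) and Theorem \ref{fixed}, we may assume $\phi=cf_l$.
The cocycle $c$ takes values in $H=D_l\cap g^{-1}D_kg$. The number $m$ of
rotations in $H$ divides $k$ and $l$. Let $E\subset\T$ be the set of the
$2k$ endpoints of the arcs $g^{-1}(I^k_j)$, and let $E'\subset\T$ be the set
of the $2l$ endpoints of the arcs $I^l_j$. Each set is equally spaced and
$H$-invariant, and its points are alternately of left and right type.
Rotations in $H$ preserve the types, and reflections in $H$ exchange them.

We claim that there is $v\in U_0$ which commutes with $H$ and maps $E$ into
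$E'$, preserving types. Suppose that $H$ consists of rotations. On the
circle $\T/H$, the two sets become alternating sets of $2k/m$ and $2l/m$
points. Choose an orientation preserving homeomorphism of $\T/H$ which maps
the first into the second and preserves types, and lift it to $\T$.
Suppose next that $H$ contains reflections. Their fixed points avoid
$E\cup E'$, and they cut $\T$ into $2m$ arcs, which $H$ permutes simply
transitively. One such arc contains $k/m$ points of $E$ and $l/m$ points of
$E'$. An alternating sequence of two symbols is a subsequence of every
strictly longer alternating sequence. So we can define $v$ on this arc,
fixing its ends, and extend it equivariantly. This proves the claim.

The map $f_l$ moves the left points of $E'$ to the right and the right
points to the left. Hence its standard lift maps every lift of an arc
$vg^{-1}(I^k_j)$ into its own interior. For $w=gv^{-1}$, this means
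$wf_lw^{-1}\in U_k$. Since
\[ w(c_xf_l)w^{-1}=(gc_xg^{-1})(wf_lw^{-1}), \]
the lemma follows.
\end{proof}

\begin{df}
Put $\Gamma_0(\phi)=\Lambda(\lambda^{o(\phi)})\subset\Zh\times D_0$ and
\[ \Gamma(\phi)=\Lambda(c)\subset\Zh\times D_{\kappa(\phi)}. \]
Here $c\in\Sigma_{\kappa(\phi)}(\phi)$ if $\kappa(\phi)$ is finite, and $c$
is any $k$-skeleton with $k\geq1$ if $\kappa(\phi)=\infty$.
\end{df}

By Lemma \ref{unique}, $\Gamma(\phi)$ is well defined up to conjugation by
$D_{\kappa(\phi)}$. Its image under $(z,g)\mapsto(z,\lambda^{o(g)})$ is
$\Gamma_0(\phi)$, and the two groups coincide when $\kappa(\phi)=0$.
We are ready for the main theorem.

\begin{thm}\label{main}
Let $\phi:X\to\Homeo(\T)$ and $\psi:Y\to\Homeo(\T)$ be arbitrary cocycles
over Cantor minimal systems $\xa$ and $\yb$. The following are equivalent.
\begin{enumerate}
\item There are homeomorphisms $\theta_n:X\times\T\to Y\times\T$ such that
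$\theta_n(\alpha\times\phi)\theta_n^{-1}\to\beta\times\psi$.
\item One of the following holds.
\begin{enumerate}
\item $\kappa(\psi)=0$ and $\Gamma_0(\phi)\subset\Gamma_0(\psi)$.
\item $0<\kappa(\psi)=\kappa(\phi)\leq\infty$ and
$\Gamma(\phi)\leq_{D_{\kappa(\psi)}}\Gamma(\psi)$.
\item $0<\kappa(\psi)<\kappa(\phi)\leq\infty$ and
$\Gamma(\phi)\leq_{D_\infty}\Gamma(\psi)$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2).
Take $\sigma_n$ as in \eqref{conv}. Lemma \ref{open} gives
$\kappa(\psi)\leq\kappa(\phi)$. Let $d\in\Sigma_k(\psi)$ be a skeleton
defining $\Gamma(\psi)$. By the same lemma, we may assume
$d\sigma_n\in\Sigma_k(\phi)$ for all $n$.

If $\kappa(\psi)=0$ or $\kappa(\psi)=\kappa(\phi)<\infty$, then
$\Sigma_k(\phi)$ is a single cohomology class in $D_k$. Theorem \ref{finite}
with $D=D_k$ gives (a) or (b), respectively. In the remaining cases, let
$c\in\Sigma_l(\phi)$ be a skeleton defining $\Gamma(\phi)$. Then $k,l\geq1$,
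and every $d\sigma_n$ is cohomologous to $c$ in $D_{2kl}$ by Lemma
\ref{unique} (2). Theorem \ref{finite} with $D=D_{2kl}$ gives
$\Gamma(\phi)\leq_{D_\infty}\Gamma(\psi)$. This is (b) if
$\kappa(\psi)=\infty$, and (c) otherwise.

(2)$\Rightarrow$(1).
We first show that, for every $k\geq0$ and $d\in\Sigma_k(\psi)$, there is
$c\in\Sigma_k(\phi)$ with $\Lambda(c)\leq_{D_k}\Lambda(d)$.
Each of (a), (b) and (c) implies $\Gamma_0(\phi)\subset\Gamma_0(\psi)$,
which settles the case $k=0$. If $k=\kappa(\phi)\geq1$, then also
$k=\kappa(\psi)$, and the assertion is (b).
Suppose $1\leq k<\kappa(\phi)$, and take $c'\in\Sigma_l(\phi)$ with $l>k$.
By (H3), we may assume that $c'$ takes values in $H(c')$, the image of
$\Lambda(c')$ in $D_l$. By (b) or (c), together with Lemma \ref{unique} (2),
there is $g\in D_\infty$ with $g\Lambda(c')g^{-1}\subset\Lambda(d)$.
Then $c=gc'g^{-1}$ takes values in $D_k$, and $\Lambda(c)\subset\Lambda(d)$.
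By Lemma \ref{merge}, $c\in\Sigma_k(\phi)$.

Now let $\varepsilon>0$. Take $k$ and $d\in\Sigma_k(\psi)$ as in Lemma
\ref{model} (1), and take $c$ as above. By Lemma \ref{model} (2),
$\alpha\times\phi\succ\alpha\times cf_k$. Theorem \ref{finite} gives
$\sigma_n$ and $\gamma_n:X\to D_k$ with
$\sigma_n\alpha\sigma_n^{-1}\to\beta$ and $\gamma_n\cdot c=d\sigma_n$.
As $f_k$ commutes with $D_k$, we have
$\gamma_n\cdot(cf_k)=(df_k)\sigma_n$. Therefore
\[ \alpha\times\phi\succ\alpha\times cf_k\succ\beta\times df_k. \]
By the choice of $d$, the cocycle $df_k$ is cohomologous to one within
$\varepsilon$ of $\psi$. Since $\varepsilon$ was arbitrary, (1) follows.
\end{proof}

\begin{cor}\label{classify}
The systems $\alpha\times\phi$ and $\beta\times\psi$ are weakly
approximately conjugate if and only if $\kappa(\phi)=\kappa(\psi)$ and the
groups $\Gamma(\phi)$ and $\Gamma(\psi)$ are conjugate by an element of
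$D_{\kappa(\phi)}$. Every pair consisting of
$\kappa\in\{0,1,\dots,\infty\}$ and a compact subgroup $\Gamma$ of
$\Zh\times D_\kappa$ is the invariant of some such system.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{main}, applied in both
directions. For the second, put $k=\kappa$ if $\kappa$ is finite, and
otherwise choose $k\in\N$ with $\Gamma\subset\Zh\times D_k$. Lemma
\ref{range} gives $\xa$ and $c:X\to D_k$ with $\Lambda(c)=\Gamma$.
If $\kappa$ is finite, then $cf_k$ has the required invariant by Lemma
\ref{model} (2).

If $\kappa=\infty$, modify $f_k$ equivariantly near the points $j/k$ to
obtain $f\in U_k$ which commutes with $D_k$ and has infinitely many
attracting fixed points. Then $c\in\Sigma_k(cf)$. For each $l\in\N$, there
is an $l$-comb $A$ whose teeth are mapped into their own interiors by the
lift of $f$ having fixed points. For a lift $\tilde c$ of $c$, the combs
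$\tilde c^{(i)}_x(A)$, $i\geq0$, form an $(l,\eta)$-tube for $cf$ when
$\eta$ is small. By Lemma \ref{trap}, $\kappa(cf)=\infty$.
\end{proof}

Condition (a) of Theorem \ref{main} involves only $o(\phi)$ and $o(\psi)$
once $\kappa(\psi)=0$. We now express the invariant in this case by periodic
spectra. For isometric cocycles the result is \cite[Corollary 4.10]{M}.

\begin{cor}\label{minimal}
If $\alpha\times\phi$ is minimal or $\phi$ takes values in $\Isom(\T)$, then
$\kappa(\phi)=0$. Two systems with $\kappa(\phi)=\kappa(\psi)=0$ are weakly
approximately conjugate if and only if $PS(\alpha)=PS(\beta)$ and one of the
following holds.
\begin{enumerate}
\item Both cocycles are orientation preserving.
\item Neither is orientation preserving, and
$PS(\alpha\times o(\phi))=PS(\beta\times o(\psi))$.
\end{enumerate}
\end{cor}
\begin{proof}
A trap gives a non-empty proper closed forward invariant subset of
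$X\times\T$, so a minimal system has none. For an isometric cocycle,
$J^n_{x,\eta}(t)$ has length $2n\eta$, so again there is no trap.

Let $Z(\alpha)\subset\Zh$ be the group $\Lambda$ of the cocycle with values
in the trivial group. By (H2) and (H3), $Z(\alpha)\subset m\Zh$ if and only
if $m\in PS(\alpha)$. A closed subgroup of $\Zh$ is the intersection of the
groups $m\Zh$ containing it. Hence $Z(\alpha)$ and $PS(\alpha)$ determine
each other. The image of $\Gamma_0(\phi)$ in $\Zh$ is $Z(\alpha)$. Its image
in $D_0$ is trivial exactly when $\phi$ is orientation preserving, and then
$\Gamma_0(\phi)=Z(\alpha)\times\{\id\}$.

Otherwise $H(o(\phi))=\Z_2$, which means that $\alpha\times o(\phi)$ is
minimal. By (H1) and (H2),
\[ \{z\in\Zh:(z,\id)\in\Gamma_0(\phi)\}=Z(\alpha\times o(\phi)). \]
If this group equals $Z(\alpha)$, then
$\Gamma_0(\phi)=Z(\alpha)\times D_0$. If not, $\Gamma_0(\phi)$ is the graph
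of the homomorphism $Z(\alpha)\to D_0$ with kernel
$Z(\alpha\times o(\phi))$. So the stated conditions are equivalent to
$\Gamma_0(\phi)=\Gamma_0(\psi)$, and Corollary \ref{classify} applies.
\end{proof}

\begin{exm}
The products $\alpha\times f_k$, $k\geq0$, have the same periodic spectrum
and preserve orientation, but no two of them are weakly approximately
conjugate.

The distinction between (b) and (c) in Theorem \ref{main} is also necessary.
Suppose $PS(\alpha)=\{1\}$, so that $Z(\alpha)=\Zh$. For $g\in D_k$, the
constant cocycle $gf_k$ has $\kappa=k$, and its group $\Gamma$ is the
closure of $\{(n,g^n):n\in\Z\}$. The reflections $\lambda$ and
$R_{1/2}\lambda$ are conjugate by $R_{1/4}$, but not in the abelian group
$D_2$. Hence neither of $\alpha\times\lambda f_2$ and
$\alpha\times R_{1/2}\lambda f_2$ is a limit of conjugates of the other,
while both are limits of conjugates of $\alpha\times\lambda f_3$.
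\end{exm}

Minimality of the base was used in Lemma \ref{trap} to spread a tube from
one orbit to all of them. Without it, the number of attracting strips can
vary from one subsystem to another, and our invariant does not apply.
Nor do we address approximate $K$-conjugacy of non-rigid minimal systems,
which is left for a sequel in \cite{LLW}.

\end{document}
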